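\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A direct proof of the regularity of the extremal solution\\ in a MEMS model with advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cowan and Ghoussoub proved that the extremal solution of
\[
-\Delta u+c(x)\cdot\nabla u=\frac{\lambda}{(1-u)^2}\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\pOm,
\]
is smooth for every smooth bounded domain $\Omega\subset\IR^N$ with $N\le7$ and every smooth vector field $c$. We give a short proof which estimates the solution directly at its maximum point, using the square root of a truncated Green function of the Laplacian as the only test function. It needs no decomposition of $c$, no principal eigenfunction and no $L^p$ estimate of the nonlinearity, and it treats the dimensions $1\le N\le7$ together.
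\end{abstract}

\section{Introduction}

In the simplest model of an electrostatic \emph{Micro-Electro-Mechanical System} (MEMS), the deflection $0\le u<1$ of a membrane clamped along $\pOm$ solves $-\Delta u=\lambda(1-u)^{-2}$, where $\lambda>0$ measures the applied voltage; see \cite{PB}. At the largest admissible value of $\lambda$, the solution stays away from $1$ if $N\le7$, whereas it reaches $1$ if $N\ge8$ and $\Omega$ is a ball \cite{MP,GG}.

This note concerns the model with advection,
\[
(S)_\lambda\qquad\left\{
\begin{array}{rcll}
Lu:=-\Delta u+c(x)\cdot\nabla u&=&\dfrac{\lambda}{(1-u)^2}&\quad\mbox{in }\Omega,\\[2mm]
u&=&0&\quad\mbox{on }\pOm,
\end{array}\right.
\]
where $\Omega\subset\IR^N$ is a smooth bounded domain and $c\in C^\infty(\bOm,\IR^N)$. We recall how its extremal solution is defined (see \cite{CG} and \cite[Section 2]{LYZ}). There is a number $\lambda^*\in(0,\infty)$ such that $(S)_\lambda$ has no smooth solution for $\lambda>\lambda^*$ and has a minimal solution $u_\lambda\in C^\infty(\bOm)$ for $0<\lambda<\lambda^*$. These solutions satisfy $0<u_\lambda<1$ in $\Omega$ and increase with $\lambda$. The \emph{extremal solution} is
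\[
u^*:=\lim_{\lambda\nearrow\lambda^*}u_\lambda .
\]
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Cowan and Ghoussoub \cite{CG}]\label{main}
Let $1\le N\le7$. Then $\sup_\Omega u^*<1$, and $u^*$ is a smooth solution of $(S)_{\lambda^*}$.
\end{thm}

The proof in \cite{CG} has four stages. Krein--Rutman theory provides a weighted Hodge decomposition of $c$. A general Hardy inequality, applied to the principal eigenfunction of the linearized operator, gives a weighted energy inequality. Testing with powers of $1-u_\lambda$, in the manner of Crandall and Rabinowitz \cite{CR}, bounds the nonlinearity in $L^p$. Finally, a H\"older estimate excludes the value $1$ when $3\le N\le7$; the details for $N=1,2$ are omitted there. Luo, Ye and Zhou \cite{LYZ}, who treat more general nonlinearities, keep the first three stages and shorten the last by passing to $-\log(1-u)$. The decomposition and the $L^p$ estimates also appear in the version for manifolds \cite{dOC}. Erneta \cite{E}, in his work on H\"older estimates for stable solutions, obtains an energy inequality without decomposing the vector field.

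\begin{remark}
The proof below bypasses the $L^p$ estimate. The solution $u$ is itself a good cut-off function: it vanishes on $\pOm$, and it is close to $1$ wherever the nonlinearity is large. This gives an energy inequality whose test functions $\eta$ need not vanish on the boundary. We may therefore take $\eta^2=1+\min\{G,k\}$, where $G$ is the Green function of $-\Delta$ with pole at a maximum point of $u$. The left side of the energy inequality is then essentially Green's representation of $-2\log(1-u)$ at that point, and the right side can be computed. With $\delta=1-\max u$, the outcome is
\[
2\log\frac1\delta\le\frac{15}{8}\log\frac1\delta+C .
\]

Several ingredients are borrowed. The logarithmic substitution is a variant of the one in \cite{LYZ}. Theorem \ref{energy} comes from the Picone-type inequality of \cite[Section 1.3]{E}, written there for compactly supported $\eta$, on choosing $u$ as the multiplier. Test functions resembling the square root of the fundamental solution are used in \cite{CFRS}. Ros-Oton \cite{R}, studying the fractional Gelfand problem, puts such a function in the stability inequality and its square in the equation; see also \cite{DDM}.
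\end{remark}

From now on we fix $0<\lambda<\lambda^*$ and write $u=u_\lambda$.

\section{An energy inequality without boundary conditions}

A standard convexity argument gives a substitute for the principal eigenfunction which is positive up to the boundary.

\begin{lemma}\label{super}
There is $\phi\in C^\infty(\bOm)$ with $\phi>0$ on $\bOm$ and $L\phi\ge\dfrac{2\lambda}{(1-u)^3}\,\phi$.
\end{lemma}

\begin{proof}
Take $\mu\in(\lambda,\lambda^*)$ and $\phi:=u_\mu-u+\varepsilon$ with $\varepsilon>0$, so that $\phi\ge\varepsilon$. Since $(1-s)^{-2}$ is convex and at least $1$ on $[0,1)$,
\[
L\phi=\frac{\mu}{(1-u_\mu)^2}-\frac{\lambda}{(1-u)^2}\ge\mu-\lambda+\frac{2\lambda}{(1-u)^3}\,(\phi-\varepsilon).
\]
As $\max u<1$, it suffices to take $\varepsilon$ small.
\end{proof}

Define
\begin{equation}\label{rho}
\rho:=\frac{2\lambda}{(1-u)^3}-\frac{5\lambda}{(1-u)^2}=\lambda\,\frac{5u-3}{(1-u)^3}.
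\end{equation}
This is the potential of the linearized operator, less a lower order term which pays for the cut-off. Note that $\rho\ge-5\lambda$, because $2y^3-5y^2\ge-\frac{125}{27}$ for $y\ge0$.

\begin{thm}\label{energy}
For every Lipschitz function $\eta$ on $\bOm$,
\begin{equation}\label{en}
\int_\Omega\rho\,\eta^2\le\int_\Omega\Big|\nabla\eta+\frac12\eta c\Big|^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $Y:=\frac u\phi\nabla\phi-\nabla u$. Then $\dv(uY)=\frac{u^2}{\phi}\Delta\phi-u\Delta u-|Y|^2$, so Lemma \ref{super} and $(S)_\lambda$ give
\[
-\dv(uY)+u\,c\cdot Y-|Y|^2=\frac{u^2}{\phi}L\phi-uLu\ge\lambda\,\frac{3u^2-u}{(1-u)^3}=\rho+\frac{3\lambda}{1-u}\ge\rho .
\]
Multiply by $\eta^2$ and integrate by parts. There is no boundary term, since $u=0$ on $\pOm$. Hence
\[
\int_\Omega\rho\,\eta^2\le\int_\Omega\Big(2\eta Y\cdot u\big(\nabla\eta+\tfrac12\eta c\big)-|\eta Y|^2\Big)\le\int_\Omega u^2\big|\nabla\eta+\tfrac12\eta c\big|^2,
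\]
and (\ref{en}) follows from $u^2\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $1\le N\le7$, let $x_0\in\Omega$ be a maximum point of $u$, and put $\delta:=1-u(x_0)$. The letter $C$ denotes constants which depend only on $\Omega$, $c$ and $\lambda^*$.

Let $G\ge0$ be the Dirichlet Green function of $-\Delta$ in $\Omega$ with pole at $x_0$. For Lipschitz functions $\zeta$ vanishing on $\pOm$, Green's representation formula reads
\begin{equation}\label{green}
\zeta(x_0)=\int_\Omega\nabla G\cdot\nabla\zeta,\qquad\mbox{and}\qquad\zeta(x_0)=\int_\Omega G\,(-\Delta\zeta)\quad\mbox{if also }\zeta\in C^2(\bOm).
\end{equation}
By the maximum principle, $G$ is at most $C|x-x_0|^{2-N}$ if $N\ge3$, at most $\frac1{2\pi}\log\frac{{\rm diam}\,\Omega}{|x-x_0|}$ if $N=2$, and at most ${\rm diam}\,\Omega$ if $N=1$. Since $N-2\le5N/7$, in every case $G\le C|x-x_0|^{-5N/7}$. This is our only use of the assumption $N\le7$. It follows that $|\{G>t\}|\le Ct^{-7/5}$, and so
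\begin{equation}\label{tail}
\int_\Omega G\le C,\qquad\int_\Omega(G-k)^+=\int_k^\infty|\{G>t\}|\,dt\le Ck^{-2/5}\quad\mbox{for all }k>0 .
\end{equation}

\begin{thm}\label{est}
For every $k>0$,
\[
2\log\frac1\delta\le\frac14\log(1+k)+C\delta^{-3}k^{-2/5}+C .
\]
\end{thm}

\begin{proof}
Set $w:=-2\log(1-u)-5u$ and $Z:=\nabla u/(1-u)$, so that $w=0$ on $\pOm$ and $\nabla w=(5u-3)Z$. By $(S)_\lambda$ and the bound $|5u-3|\le3$,
\[
-\Delta w=\rho-(5u-3)\,c\cdot Z-2|Z|^2\le\rho+\frac98|c|^2 .
\]
Thus the gradient term absorbs the advection, and (\ref{green}) and (\ref{tail}) give
\begin{equation}\label{lower}
2\log\frac1\delta-5\le w(x_0)\le\int_\Omega\rho\,G+C .
\end{equation}

The function $g:=\min\{G,k\}$ is Lipschitz on $\bOm$ and vanishes on $\pOm$. Take $\eta=\sqrt{1+g}$ in (\ref{en}) and expand the square. Since $|\nabla g|^2=\nabla G\cdot\nabla g$ almost everywhere, we get
\begin{align*}
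\int_\Omega\rho\,(1+g)&\le\frac14\int_\Omega\frac{|\nabla g|^2}{1+g}+\frac12\int_\Omega c\cdot\nabla g+\frac14\int_\Omega|c|^2(1+g)\\
&=\frac14\int_\Omega\nabla G\cdot\nabla\log(1+g)-\frac12\int_\Omega g\dv c+\frac14\int_\Omega|c|^2(1+g)\\
&\le\frac14\log(1+k)+C .
\end{align*}
The last line uses (\ref{green}) with $\zeta=\log(1+g)$, and $\int_\Omega g\le\int_\Omega G\le C$.

Finally, $G=(1+g)+(G-k)^+-1$ and $-5\lambda\le\rho\le2\lambda\delta^{-3}$. By (\ref{tail}),
\[
\int_\Omega\rho\,G\le\int_\Omega\rho\,(1+g)+\frac{2\lambda}{\delta^3}\int_\Omega(G-k)^++5\lambda|\Omega|\le\frac14\log(1+k)+C\delta^{-3}k^{-2/5}+C .
\]
Inserting this in (\ref{lower}) proves the estimate.
\end{proof}

Now choose $k=\delta^{-15/2}\ge1$ in Theorem \ref{est}. This gives
\[
2\log\frac1\delta\le\frac{15}{8}\log\frac1\delta+C,
\]
that is, $\delta\ge e^{-8C}$. Hence $u_\lambda\le1-e^{-8C}$ for all $0<\lambda<\lambda^*$, and the same holds for $u^*$.

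Smoothness follows in the usual way from linear theory \cite[Chapters 6 and 9]{GT}. The functions $u_\lambda$ and $Lu_\lambda$ are uniformly bounded, so the $u_\lambda$ are bounded in $W^{2,p}(\Omega)$ for every $p<\infty$. Their limit $u^*$ is therefore a strong solution of $(S)_{\lambda^*}$ which belongs to $C^1(\bOm)$ and stays away from $1$. Repeated use of Schauder regularity gives $u^*\in C^\infty(\bOm)$, which proves Theorem \ref{main}.\qed

\begin{remark}
The bound $u\le1-e^{-8C}$ holds for every smooth semi-stable solution of $(S)_\lambda$, that is, whenever $L-2\lambda(1-u)^{-3}$ has a nonnegative principal Dirichlet eigenvalue. Indeed, let $\phi$ be the positive principal eigenfunction. By Hopf's lemma $u/\phi$ extends smoothly to $\bOm$, hence so does $Y$, and the proofs of Theorems \ref{energy} and \ref{est} are unchanged.

The dependence on $c$ can also be made explicit. Instead of expanding the square in (\ref{en}), bound it by $\frac{21}{20}|\nabla\eta|^2+\frac{21}{4}|c|^2\eta^2$. The factor $\frac{15}{8}$ becomes $\frac{63}{32}$, which is still less than $2$, and we obtain
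\[
1-u^*\ge\exp\Big(-C_\Omega\big(1+\lambda^*+\|c\|_{L^\infty}^2\big)\Big),
\]
where $C_\Omega$ depends only on $\Omega$.
\end{remark}

\end{document}
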